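\documentclass[reqno, 10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\title[A short proof of tightness for voter model interfaces]
{A short proof of tightness for one-dimensional voter model interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short first moment proof of the theorem of Belhaouari, Mountford
and Valle that the interface of a voter model on $\ZZ$ is tight when its
kernel has finite second moment. We also show that this condition is necessary.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
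%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:intro}

In the one-dimensional voter model every site $x\in\ZZ$ holds an opinion, $0$
or $1$, and copies the opinion of site $y$ at rate $p(y-x)$. Here $p(\cdot)$ is
a probability on $\ZZ$ which is irreducible, in the sense that its support
generates the group $\ZZ$. It need not be symmetric or centred. The model goes
back to \cite{CS} and \cite{HL}, and \cite{L} is a general reference.

For $b\in\ZZ$ let $h_b=\mathbf 1_{(-\infty,b]}$ be the Heaviside configuration
with its step at $b$. Let $(\eta_t:t\ge0)$ be the voter model started from
$h_0$, and put
$$
r_t=\sup\{x:\eta_t(x)=1\},\qquad l_t=\inf\{x:\eta_t(x)=0\}.
$$
The \emph{interface size} is $W(\eta_t)=r_t-l_t+1\ge0$, and $W(\zeta)$ is
defined in the same way for other configurations $\zeta$. As in \cite{BMV}, we
assume throughout that $\sum_z|z|p(z)<\infty$, so that the interface is finite.

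Cox and Durrett \cite{CD} proved that the interface size is tight under a third
moment condition. Belhaouari, Mountford and Valle \cite{BMV} reduced this to a
second moment, and our main purpose is to give a simple proof of their result.

\begin{thm}[\cite{BMV}]\label{thm1}
If $p(\cdot)$ is irreducible and $\sum_z z^2p(z)<\infty$, then the family
$(r_t-l_t)_{t\ge0}$ is tight.
\end{thm}

It is also shown in \cite{BMV} that tightness fails when some moment of order
less than $2$ is infinite. Our second result contains this statement. It covers
in addition the kernels of infinite variance whose lower moments are all
finite, a case we have not found in the literature.

\begin{thm}\label{thm2}
If $p(\cdot)$ is irreducible and $\sum_z z^2p(z)=\infty$, then the family
$(r_t-l_t)_{t\ge0}$ is not tight.
\end{thm}

\begin{remark}
The simplest earlier proof of Theorem \ref{thm1} known to us is due to Sturm
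and Swart \cite{SS}, who argue by contradiction. They compute the action of the
generator on the total number of inversions, and justify integrating it by
truncation and uniform integrability. They then show that without tightness the
number of disagreeing neighbours would diverge in a time-averaged sense, by an
induction taken from \cite{SS2}, and transfer this to disagreements at any fixed
distance. None of these steps is needed here: Theorem \ref{thm1} is read off
from one union bound, inequality \eqref{eq:main}. Their method has a wider
scope, since it does not use duality. It applies to voter models with swapping
\cite{SS} or bias \cite{SSY}, which we do not treat.
\end{remark}

We recall the Harris construction and the dual walks. Take independent Poisson
processes $\mathcal N^{x,y}$ of rates $p(y-x)$, and let $x$ copy $y$ at each
mark of $\mathcal N^{x,y}$. Tracing the opinion of $x$ at time $t$ back through
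the marks in $(t-s,t]$ leads to a site $X^{x,t}_s$. For any initial
configuration,
\begin{equation}\label{eq:dual}
\eta_t(x)=\eta_{t-s}(X^{x,t}_s),\qquad 0\le s\le t.
\end{equation}
The paths $X^{x,t}$ are rate one random walks with kernel $p(\cdot)$. Any two of
them move independently until they meet, and together afterwards. We write
$(Y^x:x\in\ZZ)$ for independent walks of this kind, with $Y^x_0=x$. The
difference of two of these is a symmetric irreducible walk $Z$ with generator
$$
Lf(n)=\sum_z p(z)\,[f(n+z)+f(n-z)-2f(n)].
$$
Let $\tau$ be the time at which $Z$ hits $0$, and let $\PP^n,\EE^n$ refer to
$Z_0=n$.

Set $\phi_t(x)=X^{x,t}_t$, so that $\eta_t=h_0\circ\phi_t$. We use four standard
consequences of the construction.
\begin{enumerate}
\item[(i)] $\eta_{t+K}$ has the law of $\zeta\circ\phi$, where $\zeta$ and
$\phi$ are independent and distributed as $\eta_t$ and $\phi_K$.
\item[(ii)] For each $b\in\ZZ$, the map $x\mapsto\phi_t(x+b)-b$ has the law of
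$\phi_t$.
\item[(iii)] $\phi_t(n)-\phi_t(0)$ has the law of $Z_{t\wedge\tau}$ under
$\PP^n$.
\item[(iv)] Almost surely, $l_t$ and $r_t$ are bounded on bounded time
intervals.
\end{enumerate}
For (iv), start a barrier $R$ at $0$ and move it to $x$ at each mark of an
$\mathcal N^{x,y}$ with $y\le R<x$. It jumps at the finite rate
$\sum_{z<0}|z|p(z)$, and there is never a $1$ to its right. A second barrier
bounds $l_t$ from below, and $l_t\le r_t+1$.

\medskip

We now describe the proof of Theorem \ref{thm1}. Its plan is that of \cite{CD}.
By (i), the configuration at time $t+K$ depends on $\eta_t$ only through its
values on an independent random set, which is sparse when $K$ is large. One
shows that $\eta_t$ is unlikely to have an \emph{inversion}, a $0$ to the left
of a $1$, on this set. If it has none, then the whole interface was formed in
the last $K$ units of time. Counting inversions by means of two dual walks is
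also an idea of \cite{CD}. The version of the argument closest to ours is
Valesin's \cite{V}, for a finite range multitype contact process, where the mean
number of inversions at distance $n$ is bounded uniformly in $n$ and in time.

Our observation is that a bound $o(n)$ is enough, and that under a second moment
condition the classical potential kernel gives this bound at once. For $n\ge1$
let
$$
J_n(\zeta)=\#\{x:\zeta(x)=0,\ \zeta(x+n)=1\},\qquad
u(n)=\sup_{t\ge0}\EE J_n(\eta_t).
$$

\begin{prop}\label{prop1}
If $\sum_z z^2p(z)<\infty$, then $u(n)$ is finite for every $n$, and
$u(n)/n\to0$ as $n\to\infty$.
\end{prop}

This replaces Propositions 1.3 and 1.4 of \cite{BMV}, whose proofs make up most
of that paper. It is a relative of the estimate proved there that a walk started
from $n$ overshoots the origin by $o(n)$ on average. The saving comes from
summing over the position $x$ before estimating anything. The reason that $o(n)$
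suffices is the following simple property of the gaps of the sparse set.

\begin{prop}\label{prop2}
For $n\ge1$ let $\pi_K(n)$ be the probability that $0$ and $n$ are consecutive
points of $\phi_K(\ZZ)$. Then $\sum_n n\,\pi_K(n)\le1$ for every $K$, and
$\pi_K(n)\to0$ as $K\to\infty$ for every $n$.
\end{prop}

The two propositions are proved in Sections \ref{sec:prop1} and
\ref{sec:prop2}, and Theorem \ref{thm1} in Section \ref{sec:thm1}. Section
\ref{sec:thm2}, which is independent of these, proves Theorem \ref{thm2}. The
appendix derives the properties of the potential kernel that we need.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:prop1}

Write $m^-=\max(-m,0)$. By (ii) and (iii),
\begin{align*}
\EE J_n(\eta_t)&=\sum_x\PP\big(\phi_t(x+n)\le0<\phi_t(x)\big)\\
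&=\sum_x\PP\big(\phi_t(n)\le-x<\phi_t(0)\big)
=\EE^n\big[Z_{t\wedge\tau}^-\big].
\end{align*}
Lemma \ref{lem:kernel} provides a function $a$ with $La=0$ away from $0$, with
$a(m)\ge|m|$, and with $a(m)/|m|\to1$ as $|m|\to\infty$. Put
$f(m)=(a(m)-m)/2$. Then $f(m)\ge m^-$, and $Lf=0$ away from $0$. Since $f$ grows
at most linearly and the jumps of $Z$ are integrable, $f(Z_{t\wedge\tau})$ is a
martingale. Hence, for all $t$,
$$
\EE J_n(\eta_t)\le\EE^n f(Z_{t\wedge\tau})=\frac{a(n)-n}{2}.
$$
The right side does not depend on $t$ and is $o(n)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop2}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:prop2}

By (ii), the law of $\phi_K(\ZZ)$ is translation invariant. So
$\sum_n n\,\pi_K(n)$ is the expected number of pairs of consecutive points $x,y$
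of this set with $x\le0<y$. There is at most one such pair.

The second assertion is the familiar decay of the density of coalescing walks.
The set $\phi_K^{-1}(0)$ is bounded above by $r_K$, so it has a largest element
whenever it is nonempty. Thus, by (ii) and (iii),
\begin{align*}
\pi_K(n)\le\PP\big(0\in\phi_K(\ZZ)\big)
&\le\sum_x\PP\big(\phi_K(x)=0\ne\phi_K(x+1)\big)\\
&=\sum_x\PP\big(\phi_K(0)=-x\ne\phi_K(1)\big)=\PP^1(\tau>K).
\end{align*}
This tends to $0$, because an irreducible mean zero walk on $\ZZ$ is recurrent
(the Chung--Fuchs theorem, see \cite{Spi}). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:thm1}

Fix $t\ge0$ and $K>0$, take $\zeta$ and $\phi$ as in (i), and let
$S=\phi(\ZZ)$. By (ii), each $h_b\circ\phi$ is distributed as a translate of
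$\eta_K$. In particular, almost surely each of them takes both values, so $S$ is
unbounded in both directions.

Let $A$ be the number of pairs $x<y$ of consecutive points of $S$ with
$\zeta(x)=0$ and $\zeta(y)=1$. Since $S$ and $\zeta$ are independent,
$$
\EE A=\sum_{n\ge1}\sum_x\pi_K(n)\,\PP\big(\zeta(x)=0,\ \zeta(x+n)=1\big)
\le\sum_{n\ge1}\pi_K(n)u(n).
$$
Let $B=\{b:\zeta(b)=1,\ \zeta(b+1)=0\}$. The downward and upward steps of
$\zeta$ alternate, beginning and ending with a downward one, so
$\#B=1+J_1(\zeta)$.

Suppose that $A=0$. Then $\zeta$ is nonincreasing along $S$. Let $x$ be the last
point of $S$ at which $\zeta=1$, and let $y$ be the next point of $S$. There is
some $b\in B$ with $x\le b<y$. For this $b$ we have $\zeta=h_b$ on $S$, that is,
$\zeta\circ\phi=h_b\circ\phi$.

As $B$ is independent of $\phi$, a union bound now gives, for every $M$,
\begin{align}
\PP\big(W(\eta_{t+K})>M\big)
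&\le\PP(A\ge1)+\sum_b\PP(b\in B)\,\PP\big(W(h_b\circ\phi)>M\big)\notag\\
&\le\sum_{n\ge1}\pi_K(n)u(n)+\big(1+u(1)\big)\,\PP\big(W(\eta_K)>M\big).
\label{eq:main}
\end{align}
The right side does not involve $t$. Since $\sum_n n\,\pi_K(n)\le1$, its first
term is, for any $N$, at most
$$
\sup_{n>N}\frac{u(n)}{n}+\sum_{n\le N}\pi_K(n)u(n).
$$
Given $\epsilon>0$, we make this less than $\epsilon/2$ by choosing first $N$
(Proposition \ref{prop1}) and then $K$ (Proposition \ref{prop2}). By (iv), we
can then choose $M$ so that
$$
\big(1+u(1)\big)\,\PP\Big(\sup_{s\le K}W(\eta_s)>M\Big)<\epsilon/2 .
$$
Therefore $\PP(W(\eta_s)>M)<\epsilon$ for $s\le K$, and by \eqref{eq:main} also
for $s\ge K$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm2}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:thm2}

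We use the connection between tightness and positive recurrence noted in
\cite{CD}. A long jump plants an isolated opinion far from the interface, a
mechanism which also appears in \cite{BMSV}. We show that these opinions survive
long enough to make the mean return time to a Heaviside configuration infinite.
As in \cite{BMV}, the lower bound comes from following two dual walks and
separating their large jumps from their small ones.

Put
$$
v(n)=\sum_z p(z)\min(z^2,n^2),\qquad \bar p(n)=\sum_{|z|\ge n}p(z),
$$
and let $T$ be the first time at which the configuration is one of the $h_b$.

\begin{lemma}\label{lem:island}
Let $n\ge4$. Start the voter model from $h_0$ with the opinion of a single site,
either $n$ or $1-n$, reversed. Then $\EE T\ge n/(256\,v(n))$.
\end{lemma}

\begin{proof}
The map $\zeta\mapsto1-\zeta(1-\cdot)$ exchanges the two cases and reflects the
kernel, which does not change $v$. So suppose that the reversed site is $n$. Set
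$$
d=\lfloor n/4\rfloor\ge\frac n8,\qquad t=\frac{n^2}{128\,v(n)},\qquad
\mu=\sum_{|z|\le n}z\,p(z).
$$
Call $Y^x$ \emph{steady} if $|Y^x_s-x-\mu s|<d$ for all $s\le t$. We bound the
chance of a jump of size greater than $n$, and apply Kolmogorov's maximal
inequality to the sum of the other jumps. This gives
$$
\PP(Y^x\text{ is not steady})
\le t\sum_{|z|>n}p(z)+\frac{t}{d^2}\sum_{|z|\le n}z^2p(z)
\le\frac{64\,t\,v(n)}{n^2}=\frac12 .
$$
A steady walk has at most $2d$ possible displacements at time $t$. So there is
an integer $j$ with $|j-\mu t|<d$ such that, for every $x$,
$$
\PP(Y^x\text{ is steady and }Y^x_t=x+j)\ge\frac1{4d}\ge\frac1n .
$$

Take $x=n-j$ and $y=x-2d$. With probability at least $1/(2n)$, both $Y^x$ and
$Y^y$ are steady and $Y^x_t=n$. On this event $Y^y_s<Y^x_s$ for all $s\le t$,
and $Y^y_t>y+\mu t-d>n-4d\ge0$. Dual walks are independent until they meet, so
with probability at least $1/(2n)$ we have
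$$
X^{y,t}_s<X^{x,t}_s\ \text{ for all }s\le t,\qquad 0<X^{y,t}_t<X^{x,t}_t=n .
$$
By \eqref{eq:dual}, the left path then carries a $0$ and the right path a $1$
throughout $[0,t]$, so $T\ge t$. Hence $\EE T\ge t/(2n)$.
\end{proof}

Consider now the voter model started from $h_0$, with configurations that differ
by a translation identified. This is a Markov chain on a countable set, and by
(iv) it does not explode. The Heaviside state can be reached from every state.
Indeed, pick $z\ne0$ with $p(z)>0$. If $z>0$ the rightmost $1$ can copy a $0$,
and if $z<0$ the leftmost $0$ can copy a $1$. Either move decreases $W$ when
$W>0$. So the chain is irreducible on the states that it can reach.

Suppose that $(r_t-l_t)_{t\ge0}$ is tight. Only finitely many states have
$W\le M$, so the probabilities of the individual states at time $t$ cannot all
tend to $0$. The chain is therefore positive recurrent (see
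\cite[Chapter 3]{N}), and the mean return time to the Heaviside state is finite.
In $h_0$, the sites $n$ and $1-n$ flip at combined rate $\bar p(n)$.
Conditioning on the first jump and using Lemma \ref{lem:island}, we obtain
\begin{equation}\label{eq:series}
\sum_{n\ge4}\frac{n\,\bar p(n)}{v(n)}<\infty .
\end{equation}
On the other hand $v(n)-v(n-1)=(2n-1)\bar p(n)$, so for $1\le N<N'$,
$$
\sum_{n=N+1}^{N'}\frac{n\,\bar p(n)}{v(n)}\ge\frac{v(N')-v(N)}{2\,v(N')}.
$$
If $\sum_z z^2p(z)=\infty$, then $v(N')\to\infty$ as $N'\to\infty$, and every
tail of the series in \eqref{eq:series} is at least $1/2$. This is a
contradiction. \qed

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Potential Kernel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The function below is a constant multiple of the potential kernel of $Z$. Its
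properties are classical \cite[Sections 28--29]{Spi}. For a symmetric walk they
take only a few lines to prove, so we include the proof.

\begin{lemma}\label{lem:kernel}
Suppose that $p(\cdot)$ is irreducible and $\sigma^2=\sum_z z^2p(z)<\infty$.
There is a function $a:\ZZ\to[0,\infty)$ such that
\begin{enumerate}
\item[\textbf{(a)}] $a(n)\ge|n|$ for all $n$;
\item[\textbf{(b)}] $a(n)/|n|\to1$ as $|n|\to\infty$;
\item[\textbf{(c)}] $La(n)=0$ for $n\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\in[-\pi,\pi]$ put
$$
F_n(\theta)=\Big|\sum_{0\le j<|n|}e^{ij\theta}\Big|^2
=\frac{1-\cos n\theta}{1-\cos\theta},\qquad
g(\theta)=\frac1{\sigma^2}\sum_z p(z)F_z(\theta).
$$
Since $0\le F_z\le F_z(0)=z^2$, the function $g$ is continuous and
$g\le g(0)=1$. It has no zero: if $g(\theta)=0$, then $e^{iz\theta}=1$ for all
$z$ in the support of $p(\cdot)$, and irreducibility forces $\theta=0$. Define
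$$
a(n)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{F_n(\theta)}{g(\theta)}\,d\theta .
$$
For $n\ne0$, the Fej\'er kernel $F_n/(2\pi|n|)$ is a probability density on
$[-\pi,\pi]$. As $|n|\to\infty$ it tends to $0$ uniformly outside any
neighbourhood of $0$. So \textbf{(a)} follows from $1/g\ge1$, and \textbf{(b)}
from the continuity of $1/g$. Finally,
$F_{n+z}+F_{n-z}-2F_n=2\cos(n\theta)\,F_z$, and therefore
$$
La(n)=\frac{\sigma^2}{\pi}\int_{-\pi}^{\pi}\cos(n\theta)\,d\theta=0
\qquad\text{for }n\ne0 .
$$
This is \textbf{(c)}.
\end{proof}

\end{document}
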